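\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\smr}{\mbox{\textsc{Sum-MR}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Simple Greedy Approximation for Movement Repairmen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Sum Movement Repairmen} (\smr{}) problem, repairmen and clients move in an $n$-point metric space, each from its own starting node and at its own speed. The goal is to minimize the sum of the times at which the clients first meet a repairman. Hajiaghayi, Khandekar, Khani and Kortsarz gave an $O(\log n)$-approximation algorithm that also bounds the integrality gap of an LP for the problem. We give a short proof of their theorem. Our algorithm is deterministic and greedy, and it never solves or rounds an LP. One recurrence compares it with every feasible LP solution. Its subroutine is a knapsack computation on trees, and the only outside result needed is the standard embedding of a metric into random trees. A second subroutine, which the main proof does not need, improves the ratio to $O(\log n/\log\log n)$.
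\end{abstract}

\section{Introduction}

The \emph{Traveling Repairman}, or \emph{minimum latency}, problem asks for a route that minimizes the total waiting time of a set of stationary clients. Blum et al.~\cite{BCC94} obtained a constant ratio by concatenating tours of geometrically growing length, and Chaudhuri et al.~\cite{CGRT03} lowered the ratio to $3.59$. Constant ratios are also known for several repairmen, with a common depot~\cite{FHR07} or with different depots~\cite{CK04,PS15}. Chakrabarty and Swamy~\cite{CS11} introduced LP relaxations for these problems, including one with a variable for every path.

Hajiaghayi, Khandekar, Khani and Kortsarz~\cite{HKKK} let the clients move as well, and gave everyone an individual speed.

\begin{definition}
An instance of \smr{} consists of the following.
\begin{itemize}
\item A metric space $(V,d)$ with $n$ nodes.
\item A set $R$ of repairmen. Repairman $r$ has a depot $s_r\in V$ and a speed $v_r\ge 0$.
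\item A set $C$ of $m$ clients. Client $c$ has a start node $s'_c\in V$ and a speed $v'_c\ge0$.
\end{itemize}
All numbers are rationals written in binary. From time $0$ on, everyone may travel between nodes at no more than their own speed, or wait. The \emph{latency} of a client is the first time at which it is at the same node as a repairman. The goal is to plan all movements so that the total latency is as small as possible.
\end{definition}

The model comes from delivery to parcel lockers, where both the vehicle and the customer travel to the pickup point. The main theorem of~\cite{HKKK} is an $O(\log n)$-approximation relative to a path LP. Its proof runs the ellipsoid method on the dual with an approximate separation oracle, and recovers a solution of a relaxed primal through Farkas' lemma. It then rounds that solution at random, derandomizes the rounding, and transforms the routes so that clients and repairmen really meet. Our proof needs none of these steps.

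Section~\ref{sec:conn} describes the earlier ideas we build on, and Section~\ref{sec:results} states the results. Sections~\ref{sec:sum} and~\ref{sec:no} contain the entire proof of the main theorem. Section~\ref{sec:better} gives the improved ratio.

\section{Connection to Other Problems}
\label{sec:conn}

\subsection{Connection to maximum coverage}
Chekuri and Kumar~\cite{CK04} handle several depots by choosing routes greedily, one for each repairman, as in maximum coverage with group budgets. Our algorithm follows their scheme. We analyze it by a recurrence on the number of waiting clients, in the style of~\cite{CGRT03,FHR07} and especially of Im, Nagarajan and van der Zwaan~\cite{INZ12}. The derandomization in~\cite{HKKK} also chooses paths greedily. Our observation is that the greedy rule can be run without an LP solution and still be compared with one.

\subsection{Connection to the orienteering problem}
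In \emph{orienteering} one seeks a rooted walk of bounded length that collects the largest prize, and constant ratios are known~\cite{BCK07}. A mobile client turns a prize at a node into a prize for touching a ball. The separation oracle of~\cite{HKKK} solves the tree version of this problem, called Neighborhood Prize Collecting Steiner Tree (NPCST). We take from that paper the tricriteria guarantee, and the plan of combining a tree embedding, dynamic programming and Markov's inequality.

The number of balls touched is a submodular function of the visited nodes. The logarithmic approximation for submodular orienteering announced in the recent preprint~\cite{GST26} could therefore also serve as our subroutine. That is a far more general result, and we do not use it.

\section{Results and techniques}
\label{sec:results}

We prove the following form of~\cite[Theorem~1]{HKKK}. The relaxation (PLP), taken from that paper, is stated in Section~\ref{sec:lp}.

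\begin{theorem}
\label{thm:main}
There is a deterministic polynomial-time algorithm for \smr{} whose total latency is $O(\log n)$ times the optimal value of \textup{(PLP)}. It is an $O(\log n)$-approximation algorithm, and the integrality gap of \textup{(PLP)} is $O(\log n)$.
\end{theorem}

A \emph{walk} is a sequence of nodes, and its length is the sum of the distances between consecutive nodes. For a client $c$, let $\B(c,\rho)=\{u\in V: d(s'_c,u)\le\rho\}$. The algorithm repeatedly solves the following problem.

\begin{definition}
An instance of \emph{Neighborhood Orienteering} (NO) has a root $s\in V$, a budget $L\ge0$, and a set $U$ of clients with radii $\rho_c\ge 0$. A walk \emph{$\sigma$-hits} $c$ if it has a node in $\B(c,\sigma\rho_c)$, and it \emph{hits} $c$ if this holds for $\sigma=1$. Let $\opt$ be the largest number of clients hit by a walk from $s$ of length at most $L$.

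A \emph{$(\sigma,\phi,\omega)$-approximation} returns, in polynomial time, a closed walk from $s$ of length at most $\phi L$ that $\sigma$-hits at least $\opt/\omega$ clients. Here $\sigma,\phi\ge 1$, and $\omega$ is a polynomially bounded positive integer.
\end{definition}

\begin{theorem}
\label{thm:reduction}
Given a $(\sigma,\phi,\omega)$-approximation for NO, let $\beta=\max\{\sigma,2\phi\omega\}$. One can find in polynomial time a solution to \smr{} whose total latency is at most $4\beta$ times the value of any feasible solution to \textup{(PLP)}.
\end{theorem}

Doubling a tree gives a closed walk, so Theorem~\ref{thm:reduction} also recovers the reduction to NPCST in~\cite[Theorem~3]{HKKK}.

\begin{theorem}
\label{thm:oracle}
NO has a deterministic $(O(\log n),O(\log n),2)$-approximation.
\end{theorem}

The dynamic program in~\cite{HKKK} carries two budgets, one for length and one for a scaled sum of client distances. It calls a knapsack routine and assumes polynomially bounded distances. We avoid all of this with one observation: in a rooted tree, touching a ball is the same as reaching its highest node.

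Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:reduction} and~\ref{thm:oracle}, which give $\beta=O(\log n)$, together with Lemma~\ref{lem:relax}, which shows that (PLP) is a relaxation up to a factor $2$.

In Theorem~\ref{thm:reduction} the losses $\sigma$ and $\omega$ are not multiplied together, so it pays to trade one against the other. This gives our last result, which to our knowledge is new.

\begin{theorem}
\label{thm:better}
For every integer $b\ge2$, NO has a $(2b,\,34,\,8\lceil\log_b n\rceil+16)$-approximation. Hence \smr{} has an $O(\log n/\log\log n)$-approximation, also relative to \textup{(PLP)}.
\end{theorem}

\section{The Sum Movement Repairmen Problem}
\label{sec:sum}

\subsection{Preliminaries}
A client that starts at a depot has latency $0$, so we delete all such clients. We assume that some client remains and that the instance is feasible. Then $n\ge2$, and either some repairman has positive speed or every client does.

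We choose the unit of time so that $v_r+v'_c\le d(s_r,s'_c)$ for all $r$ and $c$. Every latency in every solution is then at least $1$. This normalization is used only in Lemma~\ref{lem:relax}.

Let $Q=\{1,2,4,\dots\}$. Let $\Po(r,L)$ be the set of walks from $s_r$ of length at most $L$. For a walk $p$, let $N_t(p)$ be the set of clients $c$ for which $p$ has a node in $\B(c,v'_ct)$.

\subsection{The LP lower bound}
\label{sec:lp}
The variable $x_{r,p,t}$ says that $r$ has traveled the walk $p\in\Po(r,v_rt)$ by time $t$. The variable $y_{c,t}$ says that $c$ is served at time $t$. All variables are nonnegative.
\begin{align}
\min\quad \sum_{c\in C}\sum_{t\in Q} t\,y_{c,t}& \tag{PLP}\\
\text{s.t.}\quad \sum_{p\in\Po(r,v_rt)}x_{r,p,t}&\le1 &&\forall r\in R,\ t\in Q \label{c1}\\
\sum_{r\in R}\ \sum_{p\in\Po(r,v_rt):\,c\in N_t(p)}x_{r,p,t}&\ge\sum_{t'\le t}y_{c,t'} &&\forall c\in C,\ t\in Q \label{c2}\\
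\sum_{t\in Q}y_{c,t}&\ge1 &&\forall c\in C \label{c3}
\end{align}
In~\cite{HKKK} the set $Q$ is cut off at a large power of two. A solution of the truncated LP extends to one of ours with the same value: at all later times, repeat the last $x$-values and set $y=0$. Our upper bounds therefore hold against the truncated LP too.

\begin{lemma}[as in \cite{HKKK}]
\label{lem:relax}
A solution to \smr{} of total latency $\ell$ gives an integral feasible solution to \textup{(PLP)} of value at most $2\ell$.
\end{lemma}
\begin{proof}
Set $x_{r,p,t}=1$ for the walk $p$ formed by the nodes that $r$ has visited by time $t$. If $c$ has latency $\ell_c\ge1$, set $y_{c,t}=1$ for the least $t\in Q$ with $t\ge\ell_c$, so that $t<2\ell_c$. Set all other variables to $0$. Constraints \eqref{c1} and~\eqref{c3} are immediate. For $t\ge\ell_c$, the node where $c$ is served lies in $\B(c,v'_ct)$ and has been visited by time $t$. This gives~\eqref{c2}. \qed
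\end{proof}

\subsection{The greedy algorithm}
The algorithm in Figure~\ref{fig:alg} books an appointment for every client. Throughout, $U$ is the set of clients not yet booked.

\begin{figure}[h]
\fbox{\parbox{0.96\textwidth}{
Set $U=C$. For $t=1,2,4,\dots$, as long as $U\neq\emptyset$, run phase $t$.

\smallskip
\textbf{Phase $t$.} For each repairman $r$, repeat the following $2\omega$ times.
\begin{enumerate}
\item Call the $(\sigma,\phi,\omega)$-approximation with root $s_r$, budget $v_rt$, clients $U$ and radii $\rho_c=v'_ct$. Give the resulting closed walk $W$ to $r$.
\item For each $c\in U$ that $W$ $\sigma$-hits, book $c$ at a node of $W$ in $\B(c,\sigma v'_ct)$, set $t_c=t$, and remove $c$ from $U$.
\end{enumerate}}}
\caption{The greedy algorithm for \smr{}.}
\label{fig:alg}
\end{figure}

\begin{lemma}
\label{lem:schedule}
The algorithm stops in polynomial time, and its walks can be scheduled so that each client $c$ has latency at most $2\beta t_c$.
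\end{lemma}
\begin{proof}
Let $\Delta$ be the diameter of $V$ and $v_{\min}$ the least positive speed. Once $t\ge n\Delta/v_{\min}$, some repairman $r$ has a walk $p\in\Po(r,v_rt)$ with $N_t(p)=C$. Indeed, if some $r$ can move, take a walk through all nodes. Otherwise all clients can move, and the walk that stays at a depot will do. Each call for this $r$ books at least a $1/\omega$ fraction of $U$. Since $(1-1/\omega)^{2\omega}<1/2$, every further phase at least halves $|U|$. The number of phases is therefore polynomial in the input size.

Each repairman travels his $2\omega$ walks of phase $t$ during the interval $[\beta t,2\beta t]$, and otherwise waits at his depot. The walks fit, because each takes time at most $\phi t$ and $2\phi\omega\le\beta$. The intervals of different phases have disjoint interiors.

Each client $c$ leaves for its booked node at time $0$, arrives by time $\sigma t_c\le\beta t_c$, and waits there. Its repairman visits that node during $[\beta t_c,2\beta t_c]$, so the two meet. \qed
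\end{proof}

\subsection{Comparing with the LP}
The next lemma and Lemma~\ref{lem:schedule} together prove Theorem~\ref{thm:reduction}.

\begin{lemma}
\label{lem:key}
If $(x,y)$ is feasible for \textup{(PLP)} and has value $Z$, then $\sum_{c}t_c\le2Z$.
\end{lemma}
\begin{proof}
For $t\in Q$, let $U_t=\{c:t_c>t\}$ be the set of clients still unbooked after phase $t$. Put $m_t=|U_t|$ and $m_{1/2}=m$. Let $w_t=\sum_{c\in C}\sum_{t'>t}y_{c,t'}$ be the amount that the LP serves after time $t$.

Throughout phase $t$ we have $U\supseteq U_t$. So each call for repairman $r$ in this phase books at least
\[
\frac1\omega\max_{p\in\Po(r,v_rt)}|N_t(p)\cap U_t|\ \ge\ \frac1\omega\sum_{p\in\Po(r,v_rt)}x_{r,p,t}\,|N_t(p)\cap U_t|
\]
clients, where the inequality is by~\eqref{c1}. Summing over the $2\omega$ calls of every repairman, and then applying \eqref{c2} and~\eqref{c3}, we get
\[
m_{t/2}-m_t\ \ge\ 2\sum_{c\in U_t}\sum_{t'\le t}y_{c,t'}\ \ge\ 2(m_t-w_t).
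\]
That is,
\begin{equation}
\label{rec}
3m_t\le m_{t/2}+2w_t .
\end{equation}
After the last phase $m_t=0$, so \eqref{rec} holds for all $t\in Q$.

Let $S=\sum_{t\in Q}t\,m_t$, which is finite. The elements of $Q$ smaller than $t'\in Q$ add up to $t'-1$. Hence
\[
S=\sum_c(t_c-1)\qquad\text{and}\qquad \sum_{t\in Q}t\,w_t=\sum_{c}\sum_{t'\in Q}(t'-1)\,y_{c,t'}\le Z-m .
\]
Also $\sum_{t\in Q}t\,m_{t/2}=m+2S$. Multiplying \eqref{rec} by $t$ and summing gives $3S\le m+2S+2(Z-m)$. Thus $\sum_c t_c=S+m\le2Z$. \qed
\end{proof}

\begin{remark}
The latency bound does not depend on the subroutine being efficient. Solving NO exactly gives $(\sigma,\phi,\omega)=(1,2,1)$, so the optimal total latency is at most $16$ times the value of (PLP). A constant gap is also implicit in the rounding of~\cite{HKKK}.
\end{remark}

\section{Neighborhood Orienteering}
\label{sec:no}

\subsection{An exact algorithm on trees}
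For an edge-weighted tree $T$ on $V$, let $d_T$ be its path metric and let $\B_T(c,\rho)=\{u:d_T(s'_c,u)\le\rho\}$.

\begin{lemma}
\label{lem:tree}
Given $T$ and an instance of NO, one can find in polynomial time a subtree that contains $s$, has weight at most $L$, and meets as many of the balls $\B_T(c,\rho_c)$, $c\in U$, as possible.
\end{lemma}
\begin{proof}
Root $T$ at $s$, and count each node as its own ancestor. Let $a_c$ be the highest ancestor of $s'_c$ in $\B_T(c,\rho_c)$. A subtree containing $s$ meets this ball if and only if it contains $a_c$. To see this, let $u$ be any node of the ball. The lowest common ancestor of $u$ and $s'_c$ lies on the path between them, so it is in the ball. Hence $a_c$ is an ancestor of $u$, and a subtree containing $s$ and $u$ contains $a_c$.

Give each node $u$ the profit $g(u)=|\{c\in U:a_c=u\}|$. What remains is the usual knapsack problem on a tree. For $0\le j\le|U|$, let $F_u(j)$ be the least weight of a subtree with highest node $u$ and total profit $j$. We compute these tables from the leaves up. Start with $F_u(g(u))=0$ and all other entries of $F_u$ infinite. Then add the children $z$ of $u$ one at a time, using
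\[
F_u^{\rm new}(j)=\min\Big\{F_u(j),\ \min_{0\le i\le j}\big(F_u(j-i)+d_T(u,z)+F_z(i)\big)\Big\}.
\]
Return the subtree that attains the largest $j$ with $F_s(j)\le L$. This takes $O(n|U|^2)$ arithmetic operations. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}
We use the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT04}, as does~\cite{HKKK}. The deterministic form with polynomially many trees comes from the method of Charikar et al.~\cite{CCG98}. Nodes outside $V$ can be removed at a constant-factor loss~\cite{G01}.

\begin{theorem}[\cite{FRT04,CCG98,G01}]
\label{thm:frt}
Given a metric $(V,d)$ with $n\ge 2$ nodes, one can compute in deterministic polynomial time a list of edge-weighted trees with node set $V$, and a distribution $\pi$ on this list, with the following properties for some $D=O(\log n)$. For all $u,u'\in V$,
\begin{itemize}
\item $d_T(u,u')\ge d(u,u')$ for every tree $T$ in the list, and
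\item $\mathbb{E}_{T\sim\pi}[d_T(u,u')]\le D\cdot d(u,u')$.
\end{itemize}
\end{theorem}

Apply Lemma~\ref{lem:tree} to every tree in the list, with budget $4DL$ and radii $4D\rho_c$. Keep the subtree that meets the most balls, and return the closed walk from $s$ that traverses each of its edges twice. Since $d\le d_T$, this walk has length at most $8DL$, and it $4D$-hits every client whose tree ball was met. It remains to show that, in some tree, a subtree within the budget meets at least $\opt/2$ balls.

We may assume $\opt>0$. Let $p$ be an optimal walk and $A$ the set of clients it hits. For each $c\in A$, fix a node $u_c$ of $p$ with $d(s'_c,u_c)\le\rho_c$. Draw $T$ from $\pi$, and let $H$ be the smallest subtree of $T$ that contains all nodes of $p$. It is covered by the tree paths between consecutive nodes of $p$, so its expected weight is at most $DL$. Call $c\in A$ \emph{good} if
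\[
\text{the weight of $H$ is at most } 4DL\qquad\text{and}\qquad d_T(s'_c,u_c)\le4D\rho_c .
\]
By Markov's inequality, each of these two conditions fails with probability at most $1/4$. The expected number of good clients is thus at least $|A|/2$, and some tree in the list attains this number. In that tree, $H$ contains $s$, is within the budget, and meets the ball of every good client.

We have obtained a $(4D,8D,2)$-approximation. This completes the proof of Theorem~\ref{thm:oracle}, and hence of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:better}}
\label{sec:better}

In this section only, we use the orienteering algorithm of Blum et al.~\cite{BCK07}. Its input is a metric, a root, a budget, and polynomially bounded nonnegative integer prizes on the nodes. In polynomial time it finds a walk from the root, within the budget, whose set of visited nodes has at least $1/4$ of the largest possible prize. We assign the prizes greedily, an idea that Khuller, Purohit and Sarpatwar~\cite{KPS14} used for connected dominating sets. The charging argument is akin to the one for $k$-center with outliers~\cite{CKMN01}.

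Let $p$ be an optimal walk for the NO instance and $A$ the set of clients it hits. Put $J=\lceil\log_b n\rceil$. Split $U$ into $J+2$ classes by radius:
\begin{itemize}
\item the \emph{large} class, with $\rho_c>L$;
\item the \emph{small} class, with $\rho_c\le L/b^J$;
\item for each $0\le j<J$, a \emph{middle} class, with $L/b^{j+1}<\rho_c\le L/b^j$.
\end{itemize}
For each nonempty class $K$, we find a walk from $s$ of length at most $17L$ that $2b$-hits at least $|A\cap K|/8$ clients. We return the best of these walks, closed by going back to $s$. Some class contains at least $|A|/(J+2)$ clients of $A$, so this gives the stated guarantee.

\paragraph{The large class.} Every $c\in A\cap K$ has $d(s,s'_c)\le L+\rho_c\le2\rho_c$. The walk that stays at $s$ suffices.

\paragraph{The small class.} Let the prize of a node be the number of clients of $K$ that start there. The clients of $A\cap K$ start at no more than $n$ nodes, each within distance $L/n$ of a node of $p$. Adding a detour to each of them gives a walk of length at most $3L$. So orienteering with budget $3L$ hits at least $|A\cap K|/4$ clients.

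\paragraph{A middle class.} Here $\lambda/b<\rho_c\le\lambda$ for some $0<\lambda\le L$. We identify each client with its start node when measuring distances. While $K$ has unclaimed clients, choose a node with the most unclaimed clients of $K$ within distance $2\lambda$. This node \emph{claims} those clients, and their number is its prize. Nodes never chosen have prize $0$.

Since $2\lambda<2b\rho_c$, any walk $2b$-hits at least as many clients as the prize it collects. We run orienteering with budget $17L$. It is enough to show that some walk of this length collects a prize of at least $|A\cap K|/2$.

Mark nodes $q_1,\dots,q_h$ on $p$ as follows. Let $q_1=s$, and let $q_{i+1}$ be the first later node whose distance from $q_i$ along $p$ exceeds $\lambda$. Then $h\le1+L/\lambda\le2L/\lambda$. Every node of $p$ is within $\lambda$ of a mark, so every client of $A\cap K$ is within $2\lambda$ of a mark.

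Start with $X=\emptyset$ and consider $i=1,\dots,h$ in turn. Let $A_i$ be the set of clients of $K$ within $2\lambda$ of $q_i$ that were not claimed by any node currently in $X$. If $A_i\ne\emptyset$, add to $X$ the node that was the first to claim a member of $A_i$. This node is new to $X$ and lies within $4\lambda$ of $q_i$. Its prize is at least $|A_i|$, because when it was chosen all of $A_i$ was unclaimed and $q_i$ was a candidate.

At the end, each client of $A\cap K$ was claimed by a node of $X$ or lies in some $A_i$. Therefore
\[
|A\cap K|\ \le\ \mathrm{prize}(X)+\sum_{i=1}^h|A_i|\ \le\ 2\,\mathrm{prize}(X).
\]
Adding to $p$ a detour to each node of $X$ costs at most $8\lambda h\le16L$. This gives the required walk.

\medskip
Finally, take $b=\lceil\sqrt{\log n}\,\rceil+1$. Then Theorem~\ref{thm:reduction} applies with $\beta=O(b+\log_b n)=O(\log n/\log\log n)$, and Lemma~\ref{lem:relax} completes the proof. \qed

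\begin{thebibliography}{99}

\bibitem{BCC94} A. Blum, P. Chalasani, D. Coppersmith, B. Pulleyblank, P. Raghavan, M. Sudan. The minimum latency problem. STOC 1994.

\bibitem{BCK07} A. Blum, S. Chawla, D. Karger, T. Lane, A. Meyerson, M. Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. SIAM J. Comput. 37 (2007).

\bibitem{CS11} D. Chakrabarty, C. Swamy. Facility location with client latencies: linear-programming based techniques for minimum-latency problems. IPCO 2011. arXiv:1009.2452.

\bibitem{CCG98} M. Charikar, C. Chekuri, A. Goel, S. Guha, S. Plotkin. Approximating a finite metric by a small number of tree metrics. FOCS 1998.

\bibitem{CKMN01} M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.

\bibitem{CGRT03} K. Chaudhuri, B. Godfrey, S. Rao, K. Talwar. Paths, trees, and minimum latency tours. FOCS 2003.

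\bibitem{CK04} C. Chekuri, A. Kumar. Maximum coverage problem with group budget constraints and applications. APPROX 2004.

\bibitem{FHR07} J. Fakcharoenphol, C. Harrelson, S. Rao. The $k$-traveling repairmen problem. ACM Trans. Algorithms 3 (2007).

\bibitem{FRT04} J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. J. Comput. Syst. Sci. 69 (2004), 485--497.

\bibitem{GST26} Group Steiner tree and directed submodular orienteering. Preprint, arXiv:2612.31745 (2026).

\bibitem{G01} A. Gupta. Steiner points in tree metrics don't (really) help. SODA 2001.

\bibitem{HKKK} M. Hajiaghayi, R. Khandekar, M. R. Khani, G. Kortsarz. Approximation algorithms for movement repairmen. APPROX 2013; ACM Trans. Algorithms 12 (2016). Theorem numbers refer to arXiv:1306.3739.

\bibitem{INZ12} S. Im, V. Nagarajan, R. van der Zwaan. Minimum latency submodular cover. ICALP 2012. arXiv:1110.2207.

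\bibitem{KPS14} S. Khuller, M. Purohit, K. Sarpatwar. Analyzing the optimal neighborhood: algorithms for budgeted and partial connected dominating set problems. SODA 2014.

\bibitem{PS15} I. Post, C. Swamy. Linear-programming based approximation algorithms for multi-vehicle minimum latency problems. SODA 2015. arXiv:1411.4573.

\end{thebibliography}
\end{document}
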